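\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the threshold theorems\\ for Cover--Efron cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\pos}{{\rm pos}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Hug and Schneider found thresholds for the expected face numbers and Grassmann angles of Cover--Efron random cones in high dimensions. We prove their results by one elementary argument. Both expectations are expressed by tail sums of a finite sequence whose consecutive quotients are explicit and decreasing. The threshold is the place where these quotients pass through $1$. Shifting the summation index gives two inequalities, from which the limits can be read off, for fixed as well as for linearly growing face dimension. Neither Stirling's formula nor a limit theorem of probability is needed for this.
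\end{abstract}

\section{Introduction}\label{sec1}

In 1956, Gale \cite{Gal56} wrote (we quote after \cite{Sch21}): ``It would seem that the likelihood of getting polyhedra every $m$ of whose vertices are neighbors increases rapidly with the dimension of the space.'' For several random models, statements of this kind are now known in the form of threshold theorems. Vershik and Sporyshev \cite{VS92} treated projections of simplices, and Donoho and Tanner \cite{DT10} treated linear images of orthants. In the latter model, $N$ random vectors generate a cone in $\R^d$. If $d/N\to\delta\in(0,1)$ and $k/d\to\rho$, then the expected proportion of the $k$-element subsets that span a face tends to $1$ or to $0$, according as $\rho$ is smaller or larger than
$$ \rho_W(\delta):=\max\{0,2-\delta^{-1}\}.$$

Hug and Schneider \cite{HS22} obtained threshold theorems for a conditioned model, due to Cover and Efron \cite{CE67}. Our aim is to simplify their proofs. Let $X_1,\dots,X_N$ be independent random vectors in $\R^d$ with a common distribution $\phi$, which is symmetric about the origin $o$ and vanishes on all linear hyperplanes. The {\em Cover--Efron cone} $C_N$ is the positive hull $\pos\{X_1,\dots,X_N\}$, conditioned on not being all of $\R^d$. We write $f_k(C)$ for the number of $k$-dimensional faces of a polyhedral cone $C$. If $C$ is not a subspace, its {\em Grassmann angle} $U_{d-k}(C)$ is half the probability that a uniform random $k$-dimensional subspace meets $C\setminus\{o\}$. In particular, $U_{d-1}$ is the solid angle.

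\vspace{2mm}

\noindent{\bf Convention.} The integers $N\ge d$ and $k\in\{1,\dots,d-1\}$ may depend on $d$. Unless stated otherwise, limits refer to $d\to\infty$.

\vspace{2mm}

The main threshold results of \cite{HS22} are contained in the following two theorems. The first one combines \cite[Thms.~1 and 4]{HS22} and includes the value $\delta=1/2$, which is omitted there.

\begin{theorem}\label{T1}
Let $k$ be fixed, and let $d/N\to\delta\in[0,1]$. Then
$$ \lim_{d\to\infty}\frac{\bE f_k(C_N)}{\binom{N}{k}}=
\begin{cases} 1 & \mbox{if } \delta\ge 1/2,\\ (2\delta)^k & \mbox{if } \delta<1/2,\end{cases}$$
and
$$ \lim_{d\to\infty}\bE 2U_{d-k}(C_N)=
\begin{cases} 0 & \mbox{if } \delta\ge 1/2,\\ 1-\big(\frac{\delta}{1-\delta}\big)^k & \mbox{if } \delta<1/2.\end{cases}$$
\end{theorem}

The second one combines \cite[Thms.~7 and 9]{HS22}.

\begin{theorem}\label{T2}
Let $d/N\to\delta\in(0,1)$ and $k/d\to\rho\in[0,1)$. Then
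$$ \lim_{d\to\infty}\frac{\bE f_k(C_N)}{\binom{N}{k}}=
\begin{cases} 1 & \mbox{if } \rho<\rho_W(\delta),\\ 0 & \mbox{if } \rho>\rho_W(\delta),\end{cases}$$
and
$$ \lim_{d\to\infty}\bE 2U_{d-k}(C_N)=
\begin{cases} 0 & \mbox{if } \rho<\frac12\rho_W(\delta),\\ 1 & \mbox{if } \rho>\frac12\rho_W(\delta).\end{cases}$$
\end{theorem}

Both theorems concern a quotient of two binomial probabilities, and the obstacle is that numerator and denominator may both tend to zero. In \cite{HS22}, Theorem \ref{T1} is derived from two-sided bounds for binomial sums if $\delta<1/2$, and from normal approximation if $\delta>1/2$. Theorem \ref{T2} is derived from the law of large numbers below the thresholds. Above them, the proof combines the binomial bounds with Stirling's formula and a study of the resulting exponential rates, in two cases for faces and two further cases for angles.

Godland, Kabluchko and Th\"ale \cite{GKT22} work instead with limit and large deviation theorems for the binomial distribution, which also give finer asymptotics, not considered here. They settled the case $\delta=1/2$ for faces by the central limit theorem and the Cram\'er--Petrov theorem. Hug and Schneider \cite{HS21} then deduced this case from their earlier results and a monotonicity theorem.

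We do not estimate numerator and denominator separately. We write their quotient as the tail of a single distribution on $\{1,\dots,d\}$ (Lemma \ref{L1}), and compare this tail, or its complement, with a translate (Lemma \ref{L2}). This treats faces and angles together, on both sides of the thresholds, and the value $\delta=1/2$ needs no separate argument.

The ingredients are classical. The interpretation of the relevant probabilities by coin tossing is due to Wendel \cite{Wen62}, and Cover \cite{Cov65} observed a negative binomial distribution when $d$ is fixed and $N$ varies. We keep $N-d$ fixed instead, a parameter which is visible in the face formula of \cite{DT10} and is explained by Gale duality \cite{Sch21,Kab26}. Comparing blocks of binomial terms by means of their monotone quotients goes back to Jacob Bernoulli's proof of the law of large numbers. Related tail bounds are found in \cite[Sect.~VI.3]{Fel68}, \cite{Kla00} and \cite[Lemma 3]{HS22}. The simplification comes from applying this device directly to the conditioned distribution, which for faces is negative binomial.

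The four remaining theorems of \cite{HS22} can be obtained in a few more lines, so we include them.

\begin{theorem}\label{T3}
If $k/\sqrt d\to0$, then, for arbitrary $N\ge d$,
$$ \frac{\bE f_k(C_N)}{\binom{N}{k}}=\left(\frac{2d}{\max\{2d,N\}}\right)^k+o(1)$$
and
$$ \bE 2U_{d-k}(C_N)=1-\left(\frac{d}{\max\{d,N-d\}}\right)^k+o(1).$$
\end{theorem}

This contains \cite[Thms.~2 and 5]{HS22}. Indeed, the assumptions made there imply $k/\sqrt d\to0$ and $k\max\{0,N-2d\}/d\to0$, so that both $k$th powers tend to $1$. The next statement is \cite[Thms.~3 and 6]{HS22}.

\begin{theorem}\label{T4}
For fixed $k$ and $N=2d$,
$$ 1-\frac{\bE f_k(C_N)}{\binom{N}{k}}\sim\frac{k}{\sqrt{\pi d}}\qquad\mbox{and}\qquad \bE U_{d-k}(C_N)\sim\frac{k}{\sqrt{\pi d}}.$$
\end{theorem}

Finally, let ${\sf H}(x):=-x\log x-(1-x)\log(1-x)$, with $0\log 0:=0$, and, following \cite{DT10},
$$ G(\delta,\rho):={\sf H}(\delta)+\delta{\sf H}(\rho)-(1-\delta\rho)\log2.$$
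For $1/2<\delta<1$, let $\rho_S(\delta)$ be the smallest positive zero of $G(\delta,\cdot)$; its existence is checked below. Then \cite[Thm.~8]{HS22} reads as follows.

\begin{theorem}\label{T5}
If $d/N\to\delta\in(1/2,1)$ and $k/d\to\rho<\rho_S(\delta)$, then
$$ \binom{N}{k}-\bE f_k(C_N)\to0\qquad\mbox{and}\qquad \bP\left(f_k(C_N)=\binom{N}{k}\right)\to1.$$
\end{theorem}

Section \ref{sec2} recalls the formulas for the expectations, and Section \ref{sec3} contains the two lemmas. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec4}, and the supplements in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Wendel's theorem (\cite{Wen62}, see also \cite[Thm.~8.2.1]{SW08}) says that $X_1,\dots,X_N$ lie in a common open halfspace with $o$ in its boundary with probability
\begin{equation}\label{wendel}
P_{d,N}=2^{1-N}\sum_{i=0}^{d-1}\binom{N-1}{i}.
\end{equation}
Like the earlier proofs, ours starts from the identities
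\begin{equation}\label{exp}
\frac{\bE f_k(C_N)}{\binom{N}{k}}=\frac{P_{d-k,N-k}}{P_{d,N}},\qquad
1-\bE 2U_{d-k}(C_N)=\frac{P_{d-k,N}}{P_{d,N}},
\end{equation}
which are found in \cite[(3.3)]{CE67} and \cite[(27), (29)]{HS16}.

For completeness, we recall how they follow from \eqref{wendel}. Almost surely, any $d$ of the vectors are linearly independent. Then $C:=\pos\{X_1,\dots,X_N\}$ differs from $\R^d$ if and only if the vectors lie in an open halfspace, which explains the denominators. The orthogonal projection of $\phi$ to a nonzero subspace again satisfies the assumptions of Wendel's theorem. Each $k$-face of $C$ contains exactly $k$ of the vectors, and $X_1,\dots,X_k$ span a face if and only if the projections of the other $N-k$ vectors to $\{X_1,\dots,X_k\}^\perp$ lie in an open halfspace of that subspace. This event implies $C\ne\R^d$ and, given $X_1,\dots,X_k$, has probability $P_{d-k,N-k}$. The first identity follows by symmetry. If $L$ is a $k$-dimensional subspace, then $C\ne\R^d$ and $C\cap L=\{o\}$ hold together if and only if $L$ misses the convex hull of the vectors. By separation, this means that their projections to $L^\perp$ lie in an open halfspace, which has probability $P_{d-k,N}$. Averaging over $L$ gives the second identity.

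\section{Auxiliary results on tail sums}\label{sec3}

With positive numbers $w_1,\dots,w_d$ we associate the normalized tails and the quotients
$$ T_k:=\frac{w_{k+1}+\dots+w_d}{w_1+\dots+w_d}\quad(0\le k<d),\qquad a_j:=\frac{w_{j+1}}{w_j}\quad(1\le j<d).$$

\begin{lemma}\label{L1}
The two quantities in \eqref{exp} are the tails $T_k$ of the following sequences, where $N>d$ is assumed for the first one:
\begin{align*}
&\mbox{faces:} & w_j&=2^{j-N}\binom{N-j-1}{d-j}, & a_j&=\frac{2(d-j)}{N-j-1};\\[1mm]
&\mbox{angles:} & w_j&=2^{1-N}\binom{N-1}{d-j}, & a_j&=\frac{d-j}{N-d+j}.
\end{align*}
In both cases, $w_1+\dots+w_d=P_{d,N}$ and $a_1\ge\dots\ge a_{d-1}$.
\end{lemma}

\begin{proof}
Let $0\le k<d$. By \eqref{wendel}, $P_{d-k,N-k}$ is the probability of at least $N-d$ heads in $N-k-1$ tosses of a fair coin. This happens if and only if the $(N-d)$th head occurs at toss $N-j$ for some $j\in\{k+1,\dots,d\}$. Hence
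$$ P_{d-k,N-k}=\sum_{j=k+1}^d 2^{j-N}\binom{N-j-1}{d-j}.$$
For angles, $P_{d-k,N}=w_{k+1}+\dots+w_d$ is just \eqref{wendel}. The expressions for $a_j$, and their monotonicity, are immediate.
\end{proof}

\begin{lemma}\label{L2}
If $a_1\ge\dots\ge a_{d-1}$ and $1\le k<d$, then
\begin{align}
T_k&\le a_{k-\ell+1}^{\,\ell} &&\mbox{for } 1\le\ell\le k,\label{left}\\
a_{k+\ell}^{\,\ell}\,(1-T_k)&\le T_\ell-T_{k+\ell} &&\mbox{for } 0\le\ell<d-k.\label{right}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $w_1+\dots+w_d=1$. For $j>k$ we have $w_j\le a_{k-\ell+1}^{\,\ell}w_{j-\ell}$, and summing over these $j$ gives \eqref{left}. For $j\le k$ we have $a_{k+\ell}^{\,\ell}w_j\le w_{j+\ell}$, and summing over these $j$ gives \eqref{right}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec4}

From now on, $w_j$, $a_j$ and $T_k$ refer to either sequence of Lemma \ref{L1}. For faces, we may disregard the dimensions with $N=d$. For these, $\bE f_k(C_N)/\binom Nk=1$, which is the value asserted in each theorem that admits infinitely many of them.

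\begin{proof}[Proof of Theorem \ref{T1}]
Put $\mu_j:=\min\{1,a_j\}^k$. Fix $m\in\N$, and let $d>mk$. If we add \eqref{right} for $\ell=0,k,\dots,(m-1)k$, the right sides telescope to at most $1$, and on the left $a_{k+\ell}\ge a_{mk}$. Together with $T_k\le 1$ and \eqref{left} for $\ell=k$, this gives
\begin{equation}\label{both}
1-\frac{1}{1+\mu_{mk}+\dots+\mu_{mk}^{m-1}}\le T_k\le\mu_1.
\end{equation}
For each fixed $j$ we have $a_j\to\lambda$, where $\lambda=2\delta$ for faces and $\lambda=\delta/(1-\delta)\in[0,\infty]$ for angles. So $\mu_1$ and $\mu_{mk}$ tend to $\mu:=\min\{1,\lambda\}^k$. Letting first $d\to\infty$ and then $m\to\infty$ in \eqref{both}, we obtain $T_k\to\mu$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $j/d\to\rho$, then $a_j\to\lambda$, where now
$$ \lambda=\frac{2\delta(1-\rho)}{1-\delta\rho}\quad\mbox{for faces},\qquad
\lambda=\frac{\delta(1-\rho)}{1-\delta(1-\rho)}\quad\mbox{for angles}.$$
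Thus $\lambda-1$ has the sign of $\rho_0-\rho$, with $\rho_0=2-\delta^{-1}$ for faces and $\rho_0=\frac12(2-\delta^{-1})$ for angles. The asserted threshold is $\max\{0,\rho_0\}$. Fix $\ell\in\N$.

If $\rho<\max\{0,\rho_0\}$, then $\lambda>1$. Since $d-k\to\infty$, we can use \eqref{right} for large $d$ and get
$$ 1-T_k\le a_{k+\ell}^{-\ell}\to\lambda^{-\ell}.$$
If $\rho>\max\{0,\rho_0\}$, then $\lambda<1$. Since now $k\to\infty$, we can use \eqref{left} for large $d$ and get
$$ T_k\le a_{k-\ell+1}^{\,\ell}\to\lambda^{\ell}.$$
As $\ell$ was arbitrary, $T_k\to1$ in the first case and $T_k\to0$ in the second.
\end{proof}

\noindent{\bf Remark.} The last step uses only $\lambda<1$ and $k\to\infty$. It therefore also gives $T_k\to0$ if $0\le\delta<1/2$ and $k\to\infty$ sublinearly, as noted in \cite{HS22} after Theorems 1 and 4.

\section{Proofs of Theorems \ref{T3} to \ref{T5}}\label{sec5}

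\begin{proof}[Proof of Theorem \ref{T3}]
Let $b:=2d/\max\{2d,N\}$ for faces and $b:=d/\max\{d,N-d\}$ for angles. We have
$$ \min\{1,a_j\}=\frac{2d-2j}{\max\{2d-2j,N-j-1\}}\quad\mbox{or}\quad\frac{d-j}{\max\{d-j,N-d+j\}},$$
respectively. Hence $\min\{1,a_j\}=b\,(1+O(j/d))$ for $1\le j\le d/2$, uniformly in $N$. Since $k^2/d\to0$, both $\mu_1$ and $\mu_{mk}$ equal $b^k(1+o(1))$ for fixed $m$. Along any subsequence on which $b^k\in[0,1]$ converges, \eqref{both} shows as before that $T_k$ has the same limit. Therefore $T_k-b^k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We have $P_{d,2d}=1/2$, and $a_j\to1$ for fixed $j$. Hence
$$ 1-T_k=2(w_1+\dots+w_k)\sim2kw_1.$$
Here $w_1=\frac12c_{d-1}$ for faces and $w_1=c_d$ for angles, where $c_n:=4^{-n}\binom{2n}{n}\sim1/\sqrt{\pi n}$ by Wallis' formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $G(\delta,0)={\sf H}(\delta)-\log2<0$ and $G(\delta,\rho_W(\delta))={\sf H}(2\delta-1)>0$, the number $\rho_S(\delta)$ exists and is less than $\rho_W(\delta)$, and $G(\delta,\rho)<0$. We use the sequence for faces, with $d$ large. Then $a_k>1$ by the proof of Theorem \ref{T2}, so that $w_1\le\dots\le w_k$. Further, $N\le2d$ and hence $P_{d,N}\ge1/2$. Thus $1-T_k\le2kw_k$. Since $w_k\le2^{k-N}\binom{N-k}{d-k}$, we get
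$$ \binom Nk-\bE f_k(C_N)\le 2k\,\frac{2^{k-N}N!}{k!\,(d-k)!\,(N-d)!}\le 2k\,e^{NG(d/N,\,k/d)}\to0.$$
The second inequality holds because $\frac{N!}{p!\,q!\,r!}\,p^pq^qr^r\le N^N$ for $p+q+r=N$, by the multinomial theorem. We conclude with the first moment argument of \cite{DT10,HS22}: the random variable $\binom Nk-f_k(C_N)$ is a nonnegative integer, so it is nonzero with probability at most its expectation.
\end{proof}

\end{document}
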